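\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\T}{\mathsf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Koszul Algebras Defined by Four Quadrics]{A Short Proof of the Structure Theorem for Koszul Algebras Defined by Four Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mantero and Mastroeni classified the height two ideals of four quadrics that define Koszul algebras over an algebraically closed field. Their proof starts from a list of the possible Betti tables and ends with a long computation of syzygies over one exceptional ring. We give a proof, valid in every characteristic, that needs neither step. The classification comes from a normal form for a $2\times 5$ matrix of linear forms, and the exceptional ring is excluded by a negative coefficient in the reciprocal of a bigraded Hilbert series. The proof also shows that the Koszul algebras in question are LG-quadratic.
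\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $I\subseteq S$ be an ideal generated by quadrics. The ring $R=S/I$ is called \emph{Koszul} when the minimal $R$-free resolution of $k$ is linear. Much of the work on Koszul algebras with few relations was prompted by the following problem of Avramov, Conca, and Iyengar.

\begin{question}[{\cite[6.5]{ACI}}]\label{question}
Are the Betti numbers of a Koszul algebra $R$ defined by $g$ quadrics bounded by $\beta_i^S(R)\le\binom gi$?
\end{question}

The bound holds when $R$ is \emph{LG-quadratic}, meaning that it is the quotient, by a regular sequence of linear forms, of an algebra defined by a Gr\"obner basis of quadrics. Such rings are Koszul, but Conca found a Koszul algebra with five relations that is not LG-quadratic \cite[3.8]{Conca}. Question \ref{question} was answered affirmatively for $g\le3$ by Boocher, Hassanzadeh, and Iyengar \cite{BHI}, and for almost complete intersections by Mastroeni \cite{Mas}. For $g=4$ the essential remaining case is $\hgt I=2$. Here Mantero and Mastroeni found first the possible Betti tables \cite{MM1} and then the ideals themselves.

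\begin{mainthm}[{\cite[3.1]{MM2}}]\label{main}
Assume that $k$ is algebraically closed and that $I$ has height two and is minimally generated by four quadrics. Then $R$ is Koszul exactly when $I$ appears in the list below, in which $q$ is a quadric and all other letters are linear forms.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(x,y)\cap(z,w)$ or $(x,y)^2+(xz+yw)$, with $x,y,z,w$ independent; or $(xy,xz,xw,q)$, with $y,z,w$ independent and $q\in(y,z,w)\setminus(x)$.
\item $(xy,xz,xw,q)$, with $y,z,w$ independent and $q$ regular on $S/(xy,xz,xw)$.
\item $(xz,yz,q_3,q_4)$, where $q_i=a_ix+b_iy$, with $\hgt(x,y)=\hgt(q_3,q_4)=2$ and $\hgt(z,q_3,q_4,a_3b_4-a_4b_3)=3$.
\item $(a_1x,a_2x)+(b_3y,b_4y)$, with $\hgt(a_1,a_2)=\hgt(b_3,b_4)=2$, where the two summands are transversal, that is, their intersection equals their product.
\end{enumerate}
In all of these cases $R$ is LG-quadratic.
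\end{mainthm}

Our purpose is to give a short proof of this theorem. The only earlier proof we know is the original one. It treats the four Betti tables of \cite{MM1} in turn, using the classification of unmixed ideals of multiplicity two, annihilators of Ext modules, 1-generic matrices, and explicit mapping cones. Three families of non-Koszul ideals share the Betti table of (iv) and must be ruled out. The hardest is
\begin{equation}\label{bad}
(cx,\ dx,\ ax+cy,\ bx+dy).
\end{equation}
For this family, the appendix of \cite{MM2} resolves an ideal over a specialization of the quotient ring as far as its fifth syzygies. This involves matrices as large as $11\times20$ and a separate treatment of characteristic two.

Two observations replace this work. First, apart from some easy cases, $I$ is encoded by a $2\times5$ matrix of linear forms. A linear syzygy on the columns turns the two rows into alternating forms, and linear algebra then leaves just two normal forms. They lead to (iv) and to \eqref{bad}. Second, although (iv) and \eqref{bad} have the same Hilbert series, the generic ideal \eqref{bad} carries an extra grading that gives it away. For suitable weights, the part of lowest weight in $1/H_R(-t)$ is
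\[
\frac{t^4}{1-t^3+t^6}=t^4+t^7-t^{13}-\cdots,
\]
and a negative coefficient cannot occur for a Koszul algebra.

No result of \cite{MM1} or \cite{MM2} is assumed, but several ideas are borrowed. The comparison with generic ideals by means of Hilbert series, and the use of Gr\"obner bases to prove sufficiency, follow \cite{MM2}, where the family \eqref{bad} was identified. The $2\times5$ matrix comes from Huneke, Mantero, McCullough, and Seceleanu \cite{HMMS} and is also used in \cite{MM1}. The relation between linear syzygies and alternating matrices is well known (see \cite{SS}), and normal forms for pencils of alternating forms are classical. The positivity test for $1/H_R(-t)$ is a standard consequence of Fr\"oberg's formula \cite[1.16]{Conca}; for a multigraded treatment, see \cite{CHI}.

\begin{notation}
From now on $k$ is algebraically closed, of any characteristic. Except in \S\ref{applications}, the ideal $I$ has height two and is generated by a four-dimensional space $V$ of quadrics, and $R=S/I$. Independence always means linear independence over $k$, and angle brackets denote $k$-spans. For a finitely generated graded $S$-module $M$ with Hilbert series $H_M(t)$, we put $K_M(t)=(1-t)^{\dim S}H_M(t)$.
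\end{notation}

The general facts we need are collected in \S\ref{background}. We prove Theorem \ref{main} in \S\ref{structure}, postponing the family \eqref{bad} to \S\ref{exceptional}. In \S\ref{applications} we deduce the classification for four quadrics in all heights.

\section{Background on Koszul Algebras}\label{background}

We use one general property of the syzygies of a Koszul algebra. It holds for any number of quadrics and any height.

\begin{prop}[{\cite[3.1]{ACI}, \cite[2.8]{Mas}}]\label{syzygies}
If independent quadrics $q_1,\dots,q_g$ define a Koszul algebra, then their module of syzygies is generated by the linear syzygies together with the Koszul syzygies $q_je_i-q_ie_j$.
\end{prop}

Part (a) below is proved differently in \cite[2.4]{MM1}, and the argument for (b) occurs in \cite{Mas}.

\begin{cor}\label{two}
Suppose that $R$ is Koszul, and let $q_1,\dots,q_4$ be a basis of $V$.
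\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The $q_i$ have at least two independent linear syzygies.
\item If no linear syzygy involves $q_4$, then $q_1,q_2,q_3$ have a common linear factor.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $P\supseteq I$ be a prime of height two, and let $H_i$ be the Koszul homology of $q_1,\dots,q_4$ over $S_P$. These are $R_P$-modules of finite length. Since $IS_P$ has grade two, $H_2\ne0$ and $H_3=H_4=0$ \cite[1.6.17]{BH}. Since $4>\dim S_P$, the alternating sum of their lengths is zero \cite[4.7.6]{BH}. Thus $H_1$ is longer than $H_0=R_P$, so it is not cyclic. By Proposition \ref{syzygies}, it is generated by the linear syzygies.

(b) Put $J=(q_1,q_2,q_3)$. Proposition \ref{syzygies} gives $(J:q_4)=J$, so $\hgt J<\hgt I=2$. Hence $q_1,q_2,q_3$ have a common factor, which is linear because they are independent.
\end{proof}

Next we recall three standard facts about a standard graded algebra $A$. If $A$ is defined by a Gr\"obner basis of quadrics, it is Koszul; see \cite{Conca}. The quotient of $A$ by a regular sequence of linear forms is Koszul if and only if $A$ is \cite{BF}. Linear forms $f_1,\dots,f_n$ are a regular sequence on $A$ if and only if $H_{A/(f_1,\dots,f_n)}(t)=(1-t)^nH_A(t)$ \cite[3.2]{Stanley}. As in \cite[\S2]{MM2}, these facts let us replace linear forms by variables.

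\begin{lemma}\label{generic}
Let $\varphi\colon T\to S$ be a graded $k$-algebra map of standard graded polynomial rings, and let $J\subseteq T$ be a graded ideal with $\varphi(J)S=I$ and $K_{T/J}=K_R$. Then $R$ is Koszul if and only if $T/J$ is Koszul. If $J$ has a Gr\"obner basis of quadrics, then $R$ is LG-quadratic.
\end{lemma}

\begin{proof}
Write $T=k[X_1,\dots,X_n]$ and $A=(T/J)\otimes_kS$. The variables of $S$ form a regular sequence on $A$ with quotient $T/J$. The forms $X_i-\varphi(X_i)$ have quotient $R$, and they form a regular sequence because $H_R(t)=(1-t)^nH_A(t)$.
\end{proof}

Finally, if $x\ne0$ is a linear form and $Q$ is generated by $r$ independent linear forms, then $xQ\cong Q(-1)$. So, whether or not $x\in Q$,
\begin{equation}\label{KxQ}
K_{S/xQ}(t)=1-t+t(1-t)^r.
\end{equation}

\section{The Structure Theorem}\label{structure}

The proof is organized around the condition
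\begin{equation}\label{star}
\text{no three independent quadrics in $I$ have a common linear factor.}\tag{$*$}
\end{equation}
Equivalently, $I$ lies in no ideal generated by a linear form and a quadric. We first show how the results of this section fit together.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R$ is Koszul. By Lemma \ref{primes}, we may assume that \eqref{star} holds and that $I\subseteq P=(x,y)$ for independent linear forms $x,y$. If $zP\subseteq I$ for some linear form $z\neq0$, then $I$ has form (i) or (iii) by Proposition \ref{degenerate}. If not, $I$ has form (iv) by Proposition \ref{nondegenerate}. Conversely, the listed ideals define LG-quadratic, hence Koszul, algebras by Proposition \ref{converse}.
\end{proof}

The first two steps do not use the Koszul property; compare \cite[3.1]{MM1}.

\begin{lemma}\label{primes}
If \eqref{star} fails, then $I$ has form \textnormal{(i)} or \textnormal{(ii)}. If \eqref{star} holds, then every height two prime containing $I$ is generated by linear forms.
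\end{lemma}

\begin{proof}
If \eqref{star} fails, then $I=xQ+(q)$, where $Q=(y,z,w)$ is generated by three independent linear forms. Here $q\notin(x)$ since $\hgt I=2$. Therefore
\begin{equation}\label{colon}
(xQ:q)=x(Q:q)=\begin{cases}(x)&\text{if }q\in Q,\\ xQ&\text{if }q\notin Q,\end{cases}
\end{equation}
and the two alternatives give (i) and (ii).

Now assume \eqref{star}, and let $P\supseteq I$ be a prime of height two, necessarily graded. Suppose that $P$ contains no linear form. Then $S/P$ has multiplicity at least three, with equality only if $P$ is generated by the maximal minors of a $2\times3$ matrix of linear forms, by the classical description of varieties of minimal degree \cite{EH}. Equality does hold, since $P$ properly contains a complete intersection of two quadrics, which is unmixed of multiplicity four. This contradicts $\dim V=4$. Hence $P=(x,f)$ with $x$ linear and $f$ homogeneous. We have $\deg f\le2$ because $I\nsubseteq(x)$, and $\deg f\ne2$ by \eqref{star}.
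\end{proof}

\begin{prop}\label{degenerate}
Assume \eqref{star}, and suppose that $zP\subseteq I\subseteq P=(x,y)$ for linear forms $x,y,z$ with $z\ne0$. Then $I$ has form \textnormal{(i)} or \textnormal{(iii)}.
\end{prop}

\begin{proof}
Two general quadrics $q_3,q_4\in V$ are relatively prime and complete $xz,yz$ to a basis of $V$. Write $q_i=a_ix+b_iy$ and $\Delta=a_3b_4-a_4b_3$. Then $q_3,q_4,\Delta$ are the maximal minors of
\begin{equation}\label{small}
\begin{pmatrix}a_3&a_4&-y\\ b_3&b_4&x\end{pmatrix},
\end{equation}
so $(z,q_3,q_4,\Delta)$ has height at most three. If the height is three, $I$ has form (iii). Otherwise this ideal, which contains $I$, lies in a prime $Q$ of height two. By Lemma \ref{primes}, $Q$ is generated by linear forms.

Suppose that $Q\ne P$. If they shared a linear form, say $P=(u,v)$ and $Q=(u,v')$, then $I\subseteq P\cap Q=(u,vv')$, against \eqref{star}. So $P\cap Q=PQ$ is generated by four quadrics, and $I=P\cap Q$ has form (i).

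Suppose that $Q=P$, so that $z,\Delta\in P$. By unique factorization in $S/P$, the rows or the columns of $\left(\begin{smallmatrix}a_3&a_4\\ b_3&b_4\end{smallmatrix}\right)$ are dependent over $k$ modulo $P$. The rows are not: otherwise a change of the basis $x,y$ would give $b_3,b_4\in P$ and $I\subseteq(x,y^2)$, against \eqref{star}. So after a change of the basis $q_3,q_4$ we have $a_3,b_3\in P$, and $a_4,b_4$ are independent modulo $P$. The three independent quadrics $xz,yz,q_3$ then generate $P^2$, and $I=P^2+(a_4x+b_4y)$ has form (i).
\end{proof}

In the next lemma and proposition we treat the remaining case:
\begin{equation}\label{remaining}
\text{\eqref{star} holds,}\quad I\subseteq P=(x,y),\quad\text{and}\quad zP\nsubseteq I\text{ for all }0\ne z\in S_1.
\end{equation}
Consider the space
\[
W=\{(f,g)^\T\in S_1\oplus S_1\mid fx+gy\in V\}.
\]
The map $W\to V$ sending $(f,g)^\T$ to $fx+gy$ is onto, and its kernel is spanned by $\kappa=(-y,x)^\T$. So a basis of $W$ forms the columns of a $2\times5$ matrix $N$. Scalar column operations on $N$ change the basis of $W$, and scalar row operations change the basis $x,y$. Under \eqref{remaining}, the following hold for every choice of bases.
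\begin{enumerate}[label=(N\arabic*)]
\item The entries of any nontrivial $k$-linear combination of the rows of $N$ span a space of dimension at least three.
\item There is no $z\ne0$ such that $W$ contains both $(z,0)^\T$ and $(0,z)^\T$.
\end{enumerate}
Indeed, (N2) restates the last part of \eqref{remaining}. If (N1) failed, we could arrange that three columns are $(f_i,0)^\T$, and the quadrics $f_ix$ would violate \eqref{star}.

A \emph{linear syzygy of $N$} is a vector $\ell$ of linear forms with $N\ell=0$, which we may view in $W\otimes S_1$. Every linear syzygy of $I$, viewed in $V\otimes S_1$, is the image of one of these. To see this, lift it to $\ell\in W\otimes S_1$. Then $N\ell$ is a syzygy on $x,y$, so $N\ell=h\kappa$ for a linear form $h$, and $\ell-\kappa\otimes h$ is the required lift.

\begin{lemma}\label{normal}
Assume \eqref{remaining}, and suppose that $N$ has two independent linear syzygies. Then row and column operations bring $N$ to one of the forms
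\[
N_1=\begin{pmatrix}a&b&0&0&u\\0&0&c&d&v\end{pmatrix},\qquad
N_2=\begin{pmatrix}c&d&a&b&u\\0&0&c&d&v\end{pmatrix},
\]
with $a,b,c,d$ independent. In either form, no linear syzygy involves the last column.
\end{lemma}

\begin{proof}
The \emph{rank} of a nonzero linear syzygy $\ell$ is the dimension $r$ of the span of its entries. After column operations, $\ell=(\ell_1,\dots,\ell_r,0,\dots,0)^\T$. Each row of $N$ then gives a linear relation on the regular sequence $\ell_1,\dots,\ell_r$. Hence the first $r$ entries of the two rows are
\[
(\ell_1,\dots,\ell_r)F\qquad\text{and}\qquad(\ell_1,\dots,\ell_r)G
\]
for alternating $r\times r$ matrices $F,G$ over $k$. We view $F$ and $G$ as alternating forms on $k^r$. Operations on the first $r$ columns amount to changes of the basis $e_1,\dots,e_r$. Since the columns of $N$ are independent, $\ker F\cap\ker G=0$.

It follows that $r\ne1$. If $r=2$, then $F$ and $G$ are dependent, so a nontrivial combination of the rows vanishes in the first two columns. If $r=3$, then $F$ and $G$ are singular, and we may assume that $Ge_1=Fe_2=0$. The first two columns are then nonzero multiples of $(\ell_3,0)^\T$ and $(0,\ell_3)^\T$, against (N2). So the possible ranks are $2$, $4$, and $5$.

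\smallskip
{\sc Case 1:} Some linear syzygy has rank four. As $k$ is algebraically closed, a row operation makes $G$ singular. By (N1), $G\ne0$, so $G$ has rank two, and we may assume that $\ker G=\langle e_1,e_2\rangle$. If $F_{12}\ne0$, we also choose $e_3,e_4$ to be $F$-orthogonal to $e_1,e_2$. The second row of $N$ now begins $(0,0,c,d)$, where $\langle c,d\rangle=\langle\ell_3,\ell_4\rangle$. Subtracting a multiple of it from the first row, we arrange that $F_{34}=0$.

If $F_{12}\ne0$, the first row begins $(a,b,0,0)$ with $\langle a,b\rangle=\langle\ell_1,\ell_2\rangle$, and we have $N_1$. If $F_{12}=0$, then
\[
F=\begin{pmatrix}0&B\\-B^\T&0\end{pmatrix},
\]
and the $2\times2$ block $B$ is invertible because $\ker F\cap\ker G=0$. So the first row begins with a basis of $\langle c,d\rangle$, followed by a basis $a,b$ of $\langle\ell_1,\ell_2\rangle$. An operation on the first two columns gives $N_2$.

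\smallskip
{\sc Case 2:} No linear syzygy has rank four. Let $\ell,m$ be independent linear syzygies, and suppose that $\ell$ has rank five. Take $\ell_1,\dots,\ell_5$ to be among the variables of $S$. They are the only variables occurring in $N$. They are also the only ones in $m$, since the coefficient vector of any other variable in $m$ would be a dependence among the columns of $N$. Thus $m=C\ell$ for a scalar matrix $C$. If $\lambda$ is an eigenvalue of $C$, the nonzero syzygy $m-\lambda\ell$ has rank less than five, hence rank two. So the entries of some nontrivial combination of the rows span a space of dimension at most three. This dimension is the rank of the corresponding combination of the $5\times5$ alternating matrices $F,G$ attached to $\ell$. It is therefore even, which contradicts (N1).

So $\ell$, and likewise $m$, has rank two. They involve only two-dimensional subspaces $W_1$ and $W_2$ of $W$, on which nontrivial combinations $\rho_1$ and $\rho_2$ of the two coordinates vanish. By (N1), $W_i$ is the whole kernel of $\rho_i$ on $W$. Two independent linear forms have only one linear syzygy up to scalars, so $W_1\ne W_2$. Hence $\rho_1,\rho_2$ are independent, and taking $\rho_2,\rho_1$ as the rows gives the form $N_1$. The forms $a,b,c,d$ are independent by (N2).

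\smallskip
For the last assertion, let $m$ be any linear syzygy of $N_1$ or $N_2$. By (N1), $v\notin(c,d)$, so the second row forces $m_5=\lambda c+\mu d$ with $\lambda,\mu\in k$. For $N_1$, the first row likewise forces $m_5\in(a,b)$, so $m_5=0$. For $N_2$, the second row reads
\[
c(m_3+\lambda v)+d(m_4+\mu v)=0,
\]
so $m_3\equiv-\lambda v$ and $m_4\equiv-\mu v$ modulo $(c,d)$. The first row now gives $(\lambda a+\mu b)v\in(c,d)$, whence $\lambda=\mu=0$.
\end{proof}

\begin{prop}\label{nondegenerate}
If $R$ is Koszul and \eqref{remaining} holds, then $I$ has form \textnormal{(iv)}.
\end{prop}

\begin{proof}
By Corollary \ref{two}(a), we may put $N$ in one of the forms of Lemma \ref{normal}. Let $V'\subseteq V$ be the image of the span of the first four columns. All linear syzygies of $I$ lift to $N$, so they lie in $V'\otimes S_1$. If $\kappa$ were in the span of the first four columns, then $\dim V'=3$, and Corollary \ref{two}(b) would contradict \eqref{star}. So $V'=V$, and we may take $\kappa$ as the last column. In particular, $x\notin(c,d)$ by (N1).

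If $N=N_2$, then $I=(cx,dx,ax+cy,bx+dy)$, which is impossible by Theorem \ref{notKoszul}. Thus $N=N_1$ and $I=xA+yB$, where $A=(a,b)$ and $B=(c,d)$. By (N1) we also have $y\notin A$. Therefore
\[
xA\cap yB=xy\bigl((A:y)\cap(B:x)\bigr)=xy(A\cap B)=xyAB,
\]
so $xA$ and $yB$ are transversal.
\end{proof}

We turn to the converse.

\begin{prop}\label{converse}
If $I$ has one of the forms \textnormal{(i)--(iv)}, then $R$ is LG-quadratic.
\end{prop}

\begin{proof}
In each case we find an ideal $J$ as in Lemma \ref{generic} whose generators are a Gr\"obner basis. We underline the leading terms, taken in a suitable lexicographic order. Buchberger's criterion is immediate each time: for any two generators, either the leading terms are coprime or every term of the S-polynomial is divisible by a monomial generator. Capital letters in $J$ are new variables, which $\varphi$ sends to the corresponding linear forms.

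{\sc Cases} (i) and (ii): In suitable coordinates, the first ideal in (i) is monomial and the second is $(x^2,xy,y^2,\underline{xz}+yw)$, so we take $J=I$. For the third, write $q=ay+bz+cw$ and take
\[
J=(XY,\ XZ,\ XW,\ \underline{AY}+BZ+CW).
\]
For (ii), following Caviglia \cite[1.2.5]{Cav}, take $J=(XY,XZ,XW,\underline{U^2}+q)$ in $S[U,X,Y,Z,W]$, with $\varphi$ the identity on $S$ and $\varphi(U)=0$. In both cases $K_{T/J}=K_R$, by \eqref{KxQ}, \eqref{colon}, and the formula $K_R=K_{S/xQ}-t^2K_{S/(xQ:q)}$.

{\sc Case} (iii): The module $(x,y)/I$ is the cokernel of the matrix \eqref{small} over $\bar S=S/(z)$. Its maximal minors generate an ideal of height two in $\bar S$, so it is resolved by the Buchsbaum--Rim complex $0\to\bar S(-4)\to\bar S(-2)^3\to\bar S(-1)^2$ \cite[A2.10]{Eis}. Hence $K_R$ is the same for all ideals of form (iii), including
\[
J=(XZ,\ YZ,\ \underline{A_3X}+B_3Y,\ A_4X+\underline{B_4Y}).
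\]

{\sc Case} (iv): Put $A=(a_1,a_2)$ and $B=(b_3,b_4)$. Since $xy(A\cap B)\subseteq xA\cap yB=xyAB$, the forms $a_1,a_2,b_3,b_4$ are independent. The exact sequence $0\to xyAB\to xA\oplus yB\to I\to0$ then shows that $K_R$ is the same for all ideals of form (iv), including $J=(A_1X,A_2X,B_3Y,B_4Y)$.
\end{proof}

\section{The Exceptional Non-Koszul Algebra}\label{exceptional}

The next theorem completes the proof of Theorem \ref{main}. Its proof uses nothing from \S\ref{structure}.

\begin{thm}\label{notKoszul}
Let $I=(cx,dx,ax+cy,bx+dy)$ for linear forms satisfying $\hgt(a,b,c,d)=4$, $\hgt(x,c,d)=3$, and $\hgt(x,y)=2$. Then $R$ is not Koszul.
\end{thm}

\begin{proof}
We claim that $(I:x)=(c,d,ax,bx)$. The inclusion $\supseteq$ follows from $ax^2=x(ax+cy)-y(cx)$ and the analogous identity for $bx^2$. Conversely, suppose that
\[
fx=g_1cx+g_2dx+g_3(ax+cy)+g_4(bx+dy).
\]
Then $g_3c+g_4d=hx$ for some $h$. As $x,c,d$ are independent, $h\in(c,d)$ and $g_3,g_4\in(x,c,d)$. Hence $f=g_1c+g_2d+g_3a+g_4b+hy$ lies in $(c,d,ax,bx)$, as claimed. We obtain an exact sequence
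\begin{equation}\label{ses}
0\longrightarrow \frac{S}{(c,d,ax,bx)}(-1)\xrightarrow{\ x\ }R\longrightarrow \frac{S}{(x,cy,dy)}\longrightarrow0.
\end{equation}
Applying \eqref{KxQ} over $S/(c,d)$ and $S/(x)$ gives $K_R(t)=(1-2t^2+t^3)^2$ for every admissible choice of the linear forms. By Lemma \ref{generic}, we may therefore assume that $S=k[x,y,a,b,c,d]$ is the polynomial ring on these six letters.

Now $I$ is also homogeneous for the weights
\[
\begin{array}{c|cccccc}
\text{variable}&x&y&a&b&c&d\\ \hline
\text{weight}&3&2&-2&-2&-1&-1
\end{array}
\]
Recording degree by $t$ and weight by $s$, write the bigraded Hilbert series as
\[
H_R(t,s)=\frac{K(t,s)}{(1-ts^3)(1-ts^2)(1-ts^{-2})^2(1-ts^{-1})^2}\in\mathbb Z[s,s^{-1}][[t]].
\]
The monomials $cy,dy,ax,bx$ have weight $1$, while $cdy$ has weight $0$ and $abx$ has weight $-1$. So \eqref{ses} gives
\begin{align*}
K(t,s)&=(1-ts^3)(1-2t^2s+t^3)+ts^3(1-ts^{-1})^2(1-2t^2s+t^3s^{-1})\\
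&=(1-ts^3)(1-2t^2s+t^3)+t(s-t)^2(s-2t^2s^2+t^3).
\end{align*}
This is a polynomial in $t$ and $s$, with $K(0,s)=1$ and $K(t,0)=1+t^3+t^6$.

Suppose that $R$ is Koszul. The minimal $R$-free resolution of $k$ is bigraded, and its $i$th module is generated in degree $i$. If $\beta_{ij}$ is the number of generators of weight $j$ of this module, exactness gives $H_R(t,s)\sum_{i,j}\beta_{ij}(-t)^is^j=1$. Consequently, all coefficients of
\[
\frac{s^6}{H_R(-t,s)}=\frac{(1+ts^3)(1+ts^2)(s^2+t)^2(s+t)^2}{K(-t,s)}
\]
are nonnegative. The right side lies in $\mathbb Z[s][[t]]$, so we may extract the coefficient of $s^0$ by setting $s=0$. The result is
\[
\frac{t^4}{1-t^3+t^6}=\frac{t^4(1+t^3)}{1+t^9}=t^4+t^7-t^{13}-\cdots,
\]
a contradiction.
\end{proof}

\begin{rmk}
The generators of \eqref{bad} are the coefficients of $(c+\epsilon a)(x+\epsilon y)$ and $(d+\epsilon b)(x+\epsilon y)$ over $k[\epsilon]/(\epsilon^2)$. The same construction over $k\times k$ gives the generic ideal of form (iv). The grading that tells them apart comes from rescaling $\epsilon$.
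\end{rmk}

\section{Applications to Ideals of Arbitrary Height}\label{applications}

As in \cite{MM2}, Theorem \ref{main} combines with the earlier classification of Koszul almost complete intersections to describe all Koszul algebras with four relations. That classification, which was not used above, reads as follows.

\begin{thm}[{\cite[Main Theorem, 3.1, 3.3]{Mas}}]\label{aci}
Let $I$ be minimally generated by $g\ge2$ quadrics, with $\hgt I=g-1$. Then $R$ is Koszul if and only if $I$ is generated by an ideal $J$ and a sequence of quadrics regular on $S/J$, where either $J=(xz,xw)$ for linear forms $x\ne0$ and $z,w$ independent, or $J$ has height two and is generated by the maximal minors of a $3\times2$ matrix of linear forms. In this case $R$ is LG-quadratic.
\end{thm}

\begin{cor}
If $I$ is minimally generated by four quadrics, then $R$ is Koszul exactly in the following cases:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
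\item $\hgt I=1$, so that $I=x(a_1,\dots,a_4)$ for linear forms with $a_1,\dots,a_4$ independent;
\item $\hgt I=2$ and $I$ is listed in Theorem \ref{main};
\item $\hgt I=3$ and $I$ has one of the two forms in Theorem \ref{aci};
\item $\hgt I=4$, so that $I$ is a complete intersection.
\end{enumerate}
Moreover, every Koszul $k$-algebra defined by $g\le4$ quadrics is LG-quadratic.
\end{cor}

\begin{proof}
If $I$ is minimally generated by $g\ge2$ quadrics and has height one, then $I=x(a_1,\dots,a_g)$. By \eqref{KxQ}, Lemma \ref{generic} applies with $J=(XA_1,\dots,XA_g)$. If $I=(q_1,\dots,q_g)$ is a complete intersection, the lemma applies with $J=(U_1^2+q_1,\dots,U_g^2+q_g)$ and $\varphi(U_i)=0$. In both cases $R$ is LG-quadratic. For $g\le4$, the only other possibilities are $\hgt I=g-1$ and $(g,\hgt I)=(4,2)$, which are covered by Theorems \ref{aci} and \ref{main}.
\end{proof}

\end{document}
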